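\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title{A sharp geometric criterion for stability of viscous shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study traveling waves $u=\gamma(x-Wt)$ of the system
$\partial_t u+\partial_x F(u)=\partial_x^2u$. The twist of $\gamma$ measures the total rotation
of a frame carried by the variational equation along $\gamma$.
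We prove that a wave with twist less than $\pi/2$ is spectrally stable, whatever the
dimension, the flux, the amplitude and the type of the shock. The constant $\pi/2$ is best possible.
By the same method, Lax shock profiles of any amplitude are nonlinearly stable for every $2\times2$
Smoller--Johnson system with gradient flux.
Just above the threshold we construct shocks with arbitrarily many unstable eigenvalues.
They come from bound states of the Zakharov--Shabat system.
\end{abstract}

\section{Introduction}

Let $F:\mR^n\to\mR^n$ be smooth. We study viscous shocks of the parabolic system
\begin{equation}
\label{pde}
 \partial_t u+\partial_x F(u)=\partial_x^2u,\qquad x\in\mR,\quad u\in\mR^n .
\end{equation}
These are nonconstant solutions $u=\gamma(\xi)$, $\xi=x-Wt$, with limits $\gamma(\pm\infty)=u^\pm$.
The profile $\gamma$ connects two equilibria of
\begin{equation}
\label{ode}
 u'=f(u),\qquad f(u)=F(u)-F(u^-)-W(u-u^-).
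\end{equation}
Put $A(\xi)=\partial f(\gamma(\xi))$ and $A^\pm=\partial f(u^\pm)$.
In the moving frame the linearization of (\ref{pde}) is generated by the operator
$\calL v=(v'-Av)'$ on $L^2(\mR,\mC^n)$. The equation $\calL v=\lambda v$ is equivalent to
\begin{equation}
\label{system}
 v'=Av+z,\qquad z'=\lambda v .
\end{equation}
We call the shock {\it spectrally stable} if
$$
 \spec\calL\subset\{\lambda\in\mC:\re\lambda<0\}\cup\{0\}.
$$

At a point of strict hyperbolicity let $h_1<\dots<h_n$ be the eigenvalues of $\partial f$,
let $r_j$ be the eigenvectors, and $l_j$ the dual basis. A superscript $\pm$ means the value at $u^\pm$.
The profile is a {\it Lax $k$-shock} if the system is strictly hyperbolic at $u^\pm$ and
$$
 h_{k-1}^-<0<h_k^-,\qquad h_k^+<0<h_{k+1}^+ .
$$
It is {\it transversal} if the manifolds $W^u(u^-)$ and $W^s(u^+)$ of (\ref{ode})
meet transversely along it. The Liu--Majda condition of inviscid stability is
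\begin{equation}
\label{LM}
 \det(r_1^-,\dots,r_{k-1}^-,\,u^+-u^-,\,r_{k+1}^+,\dots,r_n^+)\ne0 .
\end{equation}

We use the following result of Howard and Zumbrun, see \cite{ZH} and
\cite[Theorem 1 and the discussion of condition $(\mathcal D)$]{HZ}.
A spectrally stable transversal Lax shock satisfying (\ref{LM}) is {\it nonlinearly stable}.
This means that for H\"older continuous data with
$|u(x,0)-\gamma(x)|\le\eps(1+|x|)^{-3/2}$ and $\eps$ small, the solution is global and, for some $c$,
$$
 \sup_x|u(x,t)-\gamma(x-Wt-c)|=O(t^{-1/2}),\qquad t\to+\infty .
$$
So the main question is which shocks satisfy the spectral condition.

Scalar shocks are stable; this goes back to \cite{IO}.
For general systems stability is known for weak Lax shocks \cite{Good,Liu}, also without
genuine nonlinearity \cite{Fries}. For strong shocks the proofs known to us depend on a special
form of the equations, as in gas dynamics with physical viscosity \cite{MN,VY,Hum}.
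Otherwise one computes the Evans function numerically, see e.g.\ \cite{CPT}.
Strong shocks can be unstable \cite{GZ}. Barker, Freist\"uhler and Zumbrun \cite{BFZ} asked
for a simple structural condition which guarantees stability, and showed that a convex entropy
is not enough.

Our starting point is the paper of Bolotin and Treschev \cite{BT}, who looked for the
mechanism of instability in (\ref{pde}) using piece-wise linear fluxes.
Their planar shocks are stable if both linear pieces are diagonal in coordinates adapted to
the interface. Instability appears when the eigendirections of one piece are tilted,
or when the profile turns a corner near a saddle.

In this paper we show that rotation is necessary for instability for every flux,
and find exactly how much is needed. The results are as follows.
\begin{itemize}
\item If the variational equation $v'=Av$ turns some frame by less than a right angle in total,
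the shock is spectrally stable. Nothing is assumed about the rates of expansion and contraction.
\item The constant $\pi/2$ cannot be increased, already for Lax shocks of $2\times2$ gradient systems.
\item There are similar criteria in terms of the eigenvectors $r_j$ alone.
\item For the $2\times2$ systems of Smoller and Johnson \cite{SJ} with gradient flux,
and for a class of nongradient ones, all Lax shocks are nonlinearly stable.
\end{itemize}
Existence of strong profiles for systems of the last type was studied by Conley and Smoller
\cite{CS} and by Keyfitz \cite{Key}. We know of no earlier stability theorem for this class at large amplitude.
Our criteria are only sufficient, and the proofs use that the viscosity matrix is the identity.

The number $\pi/2$ is known from the Zakharov--Shabat system. Klaus and Shaw \cite{KS} proved
that it has no bound states if the $L^1$ norm of the potential is at most $\pi/2$, and that this is sharp.
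We will see that this system is a singular limit of (\ref{system}).
The new point is that the same threshold holds for the second order problem with arbitrary
characteristic speeds, which may vanish and change sign any number of times.

Section \ref{sec:frames} defines the twist and states the key property of eigenfunctions.
Section \ref{sec:results} contains the theorems. The stability results are proved in
Section \ref{sec:stable}, and the unstable shocks are built in Section \ref{sec:unstable}.
Two proofs are left to Section \ref{sec:App}.

\section{Variational frames}
\label{sec:frames}

A {\it variational frame} along $\gamma$ is a smooth map $R:\mR\to GL(n,\mR)$ such that
\begin{equation}
\label{frame}
 R'=AR-R\alpha,\qquad \alpha=\diag(\alpha_1(\xi),\dots,\alpha_n(\xi)),\qquad
 \Omega:=R^{-1}R'\in L^1(\mR).
\end{equation}
Thus the columns $R_j$ are rescaled solutions of the variational equation.
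The solutions themselves are $\Phi_j=R_j\exp\int_0^\xi\alpha_j$.
The {\it twist} of $\gamma$ is
$$
 \tau(\gamma)=\inf_R\int_{-\infty}^{+\infty}\|\Omega\|\,d\xi\in[0,+\infty],
$$
where $\|\cdot\|$ is the Euclidean operator norm.
It is invariant under affine changes of $u$, and vanishes for scalar and decoupled systems.
If $n=2$ and $R$ is the rotation by an angle $\theta(\xi)$, the integral is $\int|\theta'|\,d\xi$.

\begin{lem}
\label{lem:limits}
A variational frame has invertible limits $R^\pm$ at $\pm\infty$. Moreover,
$A^\pm R_j^\pm=\alpha_j^\pm R_j^\pm$, where
$\alpha_j^\pm=\lim_{\xi\to\pm\infty}\xi^{-1}\int_0^\xi\alpha_j$.
\end{lem}

\noindent{\it Proof.}
The limits of $R$ and $R^{-1}$ exist because $R'=R\Omega$ and $(R^{-1})'=-\Omega R^{-1}$.
Hence $R^{-1}AR=\alpha+\Omega$ has limits. Since $\Omega\in L^1$, they are the mean values of $\alpha$.
\qed

\medskip

For $\lambda\ne0$ put $v=Rw$ and $z=\lambda Ry$. Then $Ry$ is a primitive of $v$,
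as in \cite{Good,MN}, and (\ref{system}) becomes
\begin{equation}
\label{yw}
 y_j'=w_j-(\Omega y)_j,\qquad w_j'=\alpha_jw_j+\lambda y_j,\qquad j=1,\dots,n.
\end{equation}
These are $n$ scalar problems coupled only through $\Omega y$.
The general idea of using a basis adapted to viscous profiles in place of the eigenvectors
appears in \cite{BB}.

Below, an inequality $\varphi'\le\psi$ means that
$\varphi(t)-\varphi(s)\le\int_s^t\psi$ for all $s<t$. So $\varphi$ may jump downwards.
For a positive $C^1$ weight $\rho$ it implies $(\rho\varphi)'\le\rho'\varphi+\rho\psi$.

We say that a bounded continuous function $y:\mR\to\mC^n$ {\it splits} if $y=a+b$ with
measurable $a,b$ such that, for every $j$,
\begin{gather}
\label{split1}
 \re(\bar a_jb_j)=0,\qquad a_j(+\infty)=0,\qquad b_j(-\infty)=0,\\
\label{split2}
 (|a_j|^2)'\ge-2\re\big(\bar a_j(\Omega y)_j\big),\qquad
 (|b_j|^2)'\le-2\re\big(\bar b_j(\Omega y)_j\big).
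\end{gather}
One may think of $a$ and $b$ as waves which move to the left and to the right,
and can gain energy only from $\Omega$. The definition involves neither $\alpha$ nor $\lambda$.

\begin{prop}
\label{prop:split}
Let $\re\lambda\ge0$, $\lambda\ne0$. If $(y,w)$ solves (\ref{yw}) and $y(\pm\infty)=0$, then $y$ splits.
\end{prop}

The proof is in Section \ref{sec:split}.

\section{Main results}
\label{sec:results}

\begin{theo}
\label{theo:main}
If $\tau(\gamma)<\pi/2$, the shock is spectrally stable.
If in addition it is a transversal Lax shock, it is nonlinearly stable.
\end{theo}

The first statement covers Lax, overcompressive, undercompressive and sonic shocks.

The next two criteria do not require solving the variational equation.
Suppose the system is strictly hyperbolic on the closure $\overline\gamma$ of the profile.
Choose the eigenvectors $r_j$ smoothly along $\gamma$, with any normalization, and put
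$$
 \Theta_{ij}=\int_{-\infty}^{+\infty}|l_i\,r_j'|\,d\xi .
$$

\begin{theo}
\label{theo:eigen}
If the matrix $\Theta$ is finite and its spectral radius is less than $1/3$,
the shock is spectrally stable. If it is a Lax shock, it is also nonlinearly stable.
\end{theo}

For weak shocks $\Theta$ is of the order of the length of $\gamma$.
So the usual smallness assumption is replaced by an explicit one, independent of
$n$, of the eigenvalues and of the gaps between them. We do not claim that $1/3$ is optimal.

\begin{theo}
\label{theo:plane}
Let $n=2$ and let the system be strictly hyperbolic on $\overline\gamma$.
Suppose that, as $\xi$ runs over $[-\infty,+\infty]$, the lines $\mR r_1$ and $\mR r_2$ turn
monotonically in the same direction and sweep disjoint arcs of the projective line.
Then the shock is spectrally stable. If it is a Lax shock, it is also nonlinearly stable.
\end{theo}

Monotonicity need not be strict. For a gradient flux $F=\nabla G$ the eigenvectors are orthogonal.
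Then the hypothesis says that they turn monotonically by less than $\pi/2$.

Now we give conditions on the flux alone. Let $n=2$, let $U\subset\mR^2$ be open and convex, and put
$c^i_{jk}=l_i\,\partial^2F(r_j,r_k)$. The Smoller--Johnson conditions \cite{SJ} require that in $U$,
for a suitable continuous choice of $r_1,r_2$,
\begin{equation}
\label{SJ}
 \partial_2F_1\cdot\partial_1F_2>0,\qquad c^i_{jj}>0,\quad i,j=1,2 .
\end{equation}
The first inequality implies strict hyperbolicity. The others express genuine nonlinearity
and convexity of the rarefaction curves.

\begin{theo}
\label{theo:SJ}
Suppose that (\ref{SJ}) holds and $c^1_{12},c^2_{12}\ge0$ in $U$.
Then every Lax shock with $\overline\gamma\subset U$ is spectrally and nonlinearly stable.
\end{theo}

For a gradient flux and unit eigenvectors, $c^i_{jk}$ is symmetric in all three indices.
So $c^1_{12}=c^2_{11}$ and $c^2_{12}=c^1_{22}$, and we obtain

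\begin{cor}
For a Smoller--Johnson system with gradient flux, Lax shocks of every amplitude
with $\overline\gamma\subset U$ are nonlinearly stable.
\end{cor}

\begin{rem}
An example is $G=\kappa u_1^3/3+u_1u_2^2$, $\kappa>2$, in $U=\{u_2>0\}$
(the symmetric case IV of \cite{SS}). Here $r_1=(s,-c)$ and $r_2=(c,s)$ with $c,s>0$, and
$$
 c^2_{22}=2c(\kappa c^2+3s^2),\qquad c^1_{22}=2s\big((\kappa-2)c^2+s^2\big).
$$
Exchanging $c$ and $s$ gives $c^1_{11}$ and $c^2_{11}$.
The elementary $L^2$ estimate for the primitive of $v$ works when $A'\le0$,
but here $A'$ is indefinite wherever $(\gamma_2')^2>\kappa(\gamma_1')^2$.
The $p$-system has $c^i_{12}<0$ and is not covered by Theorem \ref{theo:SJ}.
\end{rem}

The last theorem shows that Theorems \ref{theo:main} and \ref{theo:plane} are sharp.

\begin{theo}
\label{theo:sharp}
For any $\eps>0$ and $m\in\mathbb N$ there are a smooth flux $F=\nabla G$ on $\mR^2$
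and a Lax shock $\gamma$ with the following properties.
The system is strictly hyperbolic on $\overline\gamma$.
The twist and the total rotation of the eigenvectors are less than $\pi/2+\eps$.
The operator $\calL$ has at least $m$ pairs of nonreal eigenvalues with $\re\lambda>0$.
In addition one can arrange either of the following:
\begin{itemize}
\item[(a)] the eigenvectors turn monotonically;
\item[(b)] $\partial_1\partial_2G>0$ on $\mR^2$, the shock is transversal and satisfies (\ref{LM}),
and $\calL$ has no real positive eigenvalue.
\end{itemize}
\end{theo}

In case (b) the system is strictly hyperbolic everywhere and has the convex entropy $|u|^2/2$.
The instability is purely oscillatory. In particular, the principal eigenvalue property
discussed in \cite{BFZ} fails.

\section{Stable shocks}
\label{sec:stable}

All the stability theorems rest on the following statement.

\begin{prop}
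\label{prop:crit}
Suppose that for some variational frame the only function which splits is $y=0$.
Then the shock is spectrally stable. If it is a transversal Lax shock,
it satisfies (\ref{LM}) and so is nonlinearly stable.
\end{prop}

\noindent{\it Proof.}
Let $\re\lambda\ge0$, $\lambda\ne0$. For real $h$ the equation $\sigma^2-h\sigma-\lambda=0$
has no imaginary root. By continuity from $\lambda>0$, it has one root in each half-plane.
By Lemma \ref{lem:limits} the matrices $A^\pm$ are diagonalizable over $\mR$.
So both limit systems of (\ref{system}) are hyperbolic with $n$-dimensional stable subspaces.
Hence $\calL-\lambda$ is Fredholm of index zero \cite{Palmer}.
If $v$ is in its kernel, then $z=v'-Av$ belongs to $H^1$, so $y(\pm\infty)=0$.
By Proposition \ref{prop:split}, $y$ splits. Thus $y=0$, $v=0$ and $\lambda\notin\spec\calL$.

Now let $\gamma$ be a Lax $k$-shock. The tangent space of $W^u(u^-)$ is spanned by the $\Phi_j$
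with $\alpha_j^->0$, and that of $W^s(u^+)$ by the $\Phi_j$ with $\alpha_j^+<0$.
So transversality means that
\begin{equation}
\label{trans}
 \mbox{there is no $j$ with }\ \alpha_j^-<0<\alpha_j^+ .
\end{equation}
Then the sets $J^\pm=\{j:\pm\alpha_j^\pm>0\}$ are disjoint and together contain $n-1$ indices.
Let $i$ be the remaining index. The solution $\gamma'$ is a multiple of $\Phi_i$.

Suppose (\ref{LM}) fails. Then $\rho^-+c(u^+-u^-)=\rho^+$, where $\rho^\pm$ is a real combination of
the vectors $R_j^\pm$, $j\in J^\pm$, and $(c,\rho^-)\ne0$. Put
$$
 y=R^{-1}\big(\rho^-+c(\gamma-u^-)\big),\qquad w=cR^{-1}\gamma' .
$$
Then $y\not\equiv0$, $y'=w-\Omega y$, and $y_j(\pm\infty)=0$ for $j\notin J^\pm$.
Also $w_j=0$ for $j\ne i$. Changing the sign of $y$ if necessary, we have $w_i\ge0$. Define
$$
 (a_j,b_j)=\begin{cases}(y_j,0),&j\in J^-,\\ (0,y_j),&j\in J^+,\\
 \big(\max(y_i,0),\min(y_i,0)\big),&j=i .\end{cases}
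$$
Conditions (\ref{split1})--(\ref{split2}) hold. So $y$ splits, a contradiction.
\qed

\subsection{Proof of Theorem \ref{theo:main}}

Take a frame with $\int\|\Omega\|\,d\xi<\pi/2$. There is a $C^1$ function $\sigma$ with
$$
 \sigma'>\|\Omega\|,\qquad 0<\sigma(-\infty)<\sigma(+\infty)<\pi/2 .
$$
Suppose $y=a+b$ splits, and put
$$
 H=|b|^2\cot\sigma-|a|^2\tan\sigma,\qquad \eta=b\cot\sigma-a\tan\sigma .
$$
By (\ref{split1}), $|y|^2=|a|^2+|b|^2$ and $|\eta|^2=|b|^2\cot^2\sigma+|a|^2\tan^2\sigma$.
Hence (\ref{split2}) gives
$$
 H'\le-\sigma'\big(|y|^2+|\eta|^2\big)-2\re\langle\eta,\Omega y\rangle
 \le-\big(\sigma'-\|\Omega\|\big)\big(|y|^2+|\eta|^2\big).
$$
But $H(-\infty)\le0\le H(+\infty)$ by (\ref{split1}). So $y=0$, and Proposition \ref{prop:crit} applies.
\qed

\subsection{Proof of Theorem \ref{theo:eigen}}

In this subsection absolute values, suprema and inequalities for vectors and matrices are
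taken entry by entry. The spectral radius is denoted by $\varrho$.

\begin{lem}
\label{lem:gain}
Let $M=\int|\Omega|\,d\xi$. If $\varrho(M)<1$, only $y=0$ splits.
\end{lem}

\noindent{\it Proof.}
Let $g=\Omega y$ and $\delta>0$. By (\ref{split1})--(\ref{split2}),
$|b_j|^2\le\Psi:=\delta^2+2\int_{-\infty}^\xi|b_j||g_j|$. So $(\sqrt\Psi)'\le|g_j|$.
Letting $\delta\to0$, we get $|b_j|\le\int_{-\infty}^\xi|g_j|$.
In the same way $|a_j|\le\int_\xi^{+\infty}|g_j|$.
Hence $\sup|y|\le M\sup|y|$, and iteration gives $y=0$.
\qed

\medskip

We construct a frame by Levinson's method of asymptotic integration. Let
$$
 T=(r_1,\dots,r_n),\qquad \omega=T^{-1}T',\qquad \Lambda=\diag(h_1,\dots,h_n),
$$
so that $\int|\omega|\,d\xi=\Theta$. The matrix $R=TZ$ satisfies $R'=AR-R\Lambda$ if
$Z'=\Lambda Z-Z\Lambda-\omega Z$. We solve this equation in the form
\begin{equation}
\label{Lev}
 Z_{jk}(\xi)=\delta_{jk}-\int_{\xi_{jk}}^\xi\exp\Big(\int_s^\xi(h_j-h_k)\Big)(\omega Z)_{jk}(s)\,ds,
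\end{equation}
where $\xi_{jk}=-\infty$ for $j\le k$ and $\xi_{jk}=+\infty$ for $j>k$.
The exponential is at most $1$. So the Neumann series converges, and
$$
 |Z|\le(I-\Theta)^{-1},\qquad |Z-I|\le\int|\omega Z|\,d\xi\le\Xi:=\Theta(I-\Theta)^{-1}.
$$
For fixed $s$, the integral in $\xi$ of $|h_j-h_k|$ times the exponential in (\ref{Lev})
is at most $1$. Hence $\int|\Lambda Z-Z\Lambda|\,d\xi\le\Xi$.

Since $\varrho(\Theta)<1/3$, we have $\varrho(\Xi)<1/2$. So $Z$ is invertible and
$|Z^{-1}|\le(I-\Xi)^{-1}$. Now $\Omega=Z^{-1}(\Lambda Z-Z\Lambda)$. Therefore
$M\le(I-\Xi)^{-1}\Xi$ and $\varrho(M)<1$.
For this frame $\alpha_j^\pm=h_j^\pm$, so a Lax shock satisfies (\ref{trans}).
It remains to use Lemma \ref{lem:gain} and Proposition \ref{prop:crit}.
\qed

\subsection{Proof of Theorem \ref{theo:plane}}

Take two lines separating the arcs as coordinate axes.
After reversing or exchanging the axes if necessary,
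$$
 r_1=(1,P),\qquad r_2=(-Q,1),
$$
where $P(\xi)$ and $Q(\xi)$ are nondecreasing and have finite positive limits.
The directions $(1,p)$ and $(-q,1)$ are carried by the variational equation if
$$
 p'=g\,(1+Qp)(p-P),\qquad q'=g\,(1+Pq)(Q-q),\qquad g=\frac{h_2-h_1}{1+PQ}>0 .
$$
The region $Q(-\infty)\le q\le Q(\xi)$ is forward invariant, and
the region $P(\xi)\le p\le P(+\infty)$ is backward invariant.
By compactness each contains a solution defined on $\mR$.
These solutions are nondecreasing and have finite positive limits.
So we have a variational frame
$$
 R=\begin{pmatrix}1&-q\\p&1\end{pmatrix},\qquad
 \Omega=\frac1{1+pq}\begin{pmatrix}qp'&-q'\\p'&pq'\end{pmatrix}.
$$

Suppose $y=a+b$ splits. Put
\begin{align*}
 H_1&=(1+pq)\big(|b_1|^2/q-p|a_1|^2\big),& \eta_1&=b_1/q-pa_1,\\
 H_2&=(1+pq)\big(|b_2|^2/p-q|a_2|^2\big),& \eta_2&=b_2/p-qa_2 .
\end{align*}
By (\ref{split1}), $\re(\bar\eta_1y_1)=|b_1|^2/q-p|a_1|^2$. So (\ref{split2}) gives
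\begin{align*}
 H_1'&\le(p'-q'/q^2)|b_1|^2-(p'+2pqp'+p^2q')|a_1|^2+2\re\big(\bar\eta_1(q'y_2-qp'y_1)\big)\\
 &=-p'|y_1|^2-q'|\eta_1|^2+2q'\re(\bar\eta_1y_2).
\end{align*}
The same computation gives
$$
 H_2'\le-q'|y_2|^2-p'|\eta_2|^2-2p'\re(\bar\eta_2y_1).
$$
Hence $H=H_1+H_2$ satisfies
$$
 H'\le-q'|\eta_1-y_2|^2-p'|\eta_2+y_1|^2 .
$$
Again $H(-\infty)\le0\le H(+\infty)$. Therefore $q'y_2=q'\eta_1$ and $p'y_1=-p'\eta_2$ almost everywhere.
It follows that $(\Omega y)_j$ is a linear combination of $a_j$ and $b_j$ with real integrable coefficients.
By (\ref{split1})--(\ref{split2}) there is a nonnegative $\kappa\in L^1$ such that
$$
 (|a_j|^2)'\ge-\kappa|a_j|^2,\qquad (|b_j|^2)'\le\kappa|b_j|^2 .
$$
Since $a(+\infty)=b(-\infty)=0$, Gronwall's inequality gives $a=b=0$.
A planar Lax shock is transversal, because one of its end states is a node.
So Proposition \ref{prop:crit} gives both statements.
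\qed

\subsection{Proof of Theorem \ref{theo:SJ}}
\label{sec:SJ}

The change $x\mapsto-x$, $F\mapsto-F$, $(r_1,r_2)\mapsto(-r_2,-r_1)$ preserves the hypotheses
and exchanges the two families. So let $\gamma$ be a $2$-shock: $u^-$ is a saddle and $u^+$ a sink.
Changing the signs of the coordinates, we may assume that the off-diagonal entries of $\partial f$
are positive and that $r_2$ lies in the open positive quadrant $K$.
Then $l_2>0$ on $K$, and the components of $r_1$ have opposite signs.
In particular the arcs in Theorem \ref{theo:plane} are disjoint.
Fix an area form $[\cdot,\cdot]$ with $[r_1,r_2]>0$.

Along a curve with velocity $s_1r_1+s_2r_2$ put $\omega_{ij}=l_ir_j'$.
Differentiating $\partial f\,r_j=h_jr_j$, we get
\begin{equation}
\label{omega}
 \omega_{12}=\frac{c^1_{12}s_1+c^1_{22}s_2}{h_2-h_1},\qquad
 \omega_{21}=-\frac{c^2_{11}s_1+c^2_{12}s_2}{h_2-h_1}.
\end{equation}
We apply this to the profile. It leaves $u^-$ in the direction $\pm r_2$, and the equation
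$\gamma''=A\gamma'$ preserves $\pm K$. So either $\gamma'\in K$ for all $\xi$,
or $\gamma'\in-K$ for all $\xi$. In both cases $s_2\ne0$. The same equation gives
$$
 s_1'=\Big(h_1-\omega_{11}-\frac{c^1_{12}s_2}{h_2-h_1}\Big)s_1-\frac{c^1_{22}s_2^2}{h_2-h_1}.
$$
The coefficient of $s_1$ tends to $h_1^-<0$ as $\xi\to-\infty$, and $s_1$ is bounded.
Integrating from $-\infty$, we obtain $s_1<0$ on $\mR$.

\begin{lem}
\label{lem:dir}
The case $\gamma'\in K$ is impossible.
\end{lem}

The lemma is proved in Section \ref{sec:dir}. Thus $s_1,s_2<0$, and
$\omega_{12}<0<\omega_{21}$ by (\ref{omega}). Hence
$$
 [r_1,r_1']=\omega_{21}[r_1,r_2]>0,\qquad [r_2,r_2']=-\omega_{12}[r_1,r_2]>0 .
$$
The two eigenvectors turn in the same direction, and Theorem \ref{theo:plane} applies.
\qed

\section{Proof of Theorem \ref{theo:sharp}}
\label{sec:unstable}

\subsection{The flux}

Let $\theta:\mR\to(-\pi/2,\pi/2)$ be smooth, with $\theta'$ supported in $(0,L)$.
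Let $\beta\ge-1/2$ be a smooth function equal to $1$ for $\xi\le L+1$ and to $-1/2$ for $\xi\ge L+2$.
For large $N$ put
\begin{equation}
\label{AN}
 A(\xi)=N\,e^{\theta J}\diag(-1,\beta)\,e^{-\theta J},\qquad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}

\begin{lem}
\label{lem:flux}
There are $G\in C^\infty(\mR^2)$ and a Lax $2$-shock $\gamma$ for $F=\nabla G$, with $W=0$, such that
$$
 \partial F(\gamma(\xi))=A(\xi),\qquad \tau(\gamma)\le\int|\theta'|\,d\xi+O(1/N).
$$
If $\theta<0$ everywhere, one can also have $\partial_1\partial_2G>0$ on $\mR^2$.
\end{lem}

\noindent{\it Proof.}
The directions $R_1=(\cos\psi_1,\sin\psi_1)$ and $R_2=(-\sin\psi_2,\cos\psi_2)$
are carried by $v'=Av$ if
$$
 \psi_1'=\tfrac12N(1+\beta)\sin2(\psi_1-\theta),\qquad
 \psi_2'=\tfrac12N(1+\beta)\sin2(\theta-\psi_2).
$$
Take the solutions with $\psi_1=\theta$ for $\xi\ge L$ and $\psi_2=\theta$ for $\xi\le0$.
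On $[0,L]$ the function $\delta=\theta-\psi_2$ satisfies
$$
 \delta'=\theta'-N\sin2\delta,\qquad \delta''=\theta''-2N\delta'\cos2\delta,\qquad
 \delta(0)=\delta'(0)=0 .
$$
So $\delta$ and $\delta'$ are $O(1/N)$ there, and $|\delta|$ is nonincreasing for $\xi\ge L$.
The same argument in reversed time applies to $\psi_1$.
Thus $\int|\psi_j'-\theta'|\,d\xi=O(1/N)$, and the frame $(R_1,R_2)$ has
$\int\|\Omega\|\,d\xi=\int|\theta'|\,d\xi+O(1/N)$.

Let $\gamma'$ be a solution of $v'=Av$ directed along $R_2$. It decays exponentially at both ends,
so its primitive $\gamma$ has limits $u^\pm$.
Since $\gamma_2'>0$, the curve is a graph $u_1=\varphi(u_2)$.
Near $u^-$ it is a segment. Near $u^+$ it lies on a parabola or a line, because
$$
 \gamma-u^+=c_1e^{-N\xi}r_1^++c_2e^{-N\xi/2}r_2^+,\qquad c_2\ne0 .
$$
Prolong it a little beyond $u^\pm$ along these curves.
Put $f=\gamma'$ on $\gamma$, and $f=A^\pm(u-u^\pm)$, $A=A^\pm$ on the added pieces.
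Then $\varphi$, $f$ and $A$ are smooth functions of $u_2$, and $df=A\,du$ along the graph.
Let $G_0(u_2)$ be a primitive of $\langle f,du\rangle$ along the graph, and put
$$
 G=G_0+f_1\,(u_1-\varphi)+\tfrac12A_{11}(u_1-\varphi)^2 .
$$
Then $\nabla G=f$ on the graph. So the symmetric matrix $\partial^2G-A$ annihilates the tangent vector.
Its $(1,1)$ entry is zero as well, hence it vanishes. A cutoff in $u_2$ extends $G$ to $\mR^2$.

If $\theta<0$, then $\varphi'>0$ and $\partial_1\partial_2G>0$ near $\overline\gamma$.
Extend $\varphi$ from a neighborhood of $[u_2^-,u_2^+]$ to a diffeomorphism of $\mR$.
Choose a smooth function $g>0$ on $\mR^2$ equal to $\partial_1\partial_2G$ near $\overline\gamma$.
Solve the wave equation $\partial_1\partial_2\tilde G=g-\partial_1\partial_2G$ with zero Cauchy data on
the graph of $\varphi$. The solution is an integral over the characteristic triangle,
so it vanishes near $\overline\gamma$. Replace $G$ by $G+\tilde G$.
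\qed

\subsection{The Zakharov--Shabat limit}

Let $y^0$ be the solution of the Zakharov--Shabat system
\begin{equation}
\label{ZS}
 y_1'=\zeta y_1+\theta'y_2,\qquad y_2'=-\zeta y_2-\theta'y_1,\qquad y(0)=(1,0),
\end{equation}
and put $\Delta(\zeta)=y_1^0(L)$. This entire function is not identically zero, since
$e^{-\zeta L}\Delta(\zeta)\to1$ as $\zeta\to+\infty$.
Its zeros with $\re\zeta>0$ correspond to the bound states of the potential $\theta'$.

\begin{prop}
\label{prop:ZS}
If $\Delta(\zeta_0)=0$ and $\re\zeta_0>0$, then the operator $\calL$ defined by (\ref{AN})
has an eigenvalue $N(\zeta_0+o(1))$ as $N\to\infty$.
\end{prop}

\noindent{\it Proof.}
Let $\lambda=N\zeta$, with $\zeta$ in a small disk around $\zeta_0$.
All estimates below are uniform in this disk.
The substitution $v=e^{\theta J}w$, $z=\lambda e^{\theta J}y$ turns (\ref{system}) into
$$
 y'=w-\theta'Jy,\qquad w'=N\big(\diag(-1,\beta)w+\zeta y\big)-\theta'Jw .
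$$
Outside $[0,L]$ the components decouple. Put
$\mu=\frac12\big(\sqrt{N^2+4N\zeta}-N\big)=\zeta+O(1/N)$.

Let $Y$ be the solution of $Y''=N(\beta Y'+\zeta Y)$ on $[L,\infty)$ which is a decaying exponential
for $\xi\ge L+2$. The function $e^{-N\int\beta}\re(\bar YY')$ increases and is negative for large $\xi$.
So $Y\ne0$ and $\re(Y'/Y)<0$ on $[L,\infty)$. Therefore
$$
 \chi=\frac{Y'+\mu Y}{Y'-(N+\mu)Y}=1+\frac{N+2\mu}{Y'/Y-N-\mu}
$$
satisfies $|\chi|\le3$. Since $\beta=1$ on $[L,L+1]$, we have $\chi(L)=e^{-N-2\mu}\chi(L+1)$.
Hence $\nu=-Y'(L)/Y(L)=\zeta+o(1)$. The function $\nu$ is analytic in $\zeta$.
A solution decays at both ends if and only if
\begin{align*}
 w_1(0)&=\mu y_1(0),& w_2(0)&=(N+\mu)y_2(0),\\
 w_2(L)&=-\nu y_2(L),& w_1(L)&=-(N+\mu)y_1(L).
\end{align*}

Put $E=\diag(-1,1)$ and $\eta=w+\zeta Ey$. On $[0,L]$ we get the linear system
$$
 y'=-(\zeta E+\theta'J)y+\eta,\qquad \eta'=NE\eta+O(|y|+|\eta|),
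$$
and the four conditions take the form
$$
 \eta_1(0)=o(1)y_1(0),\quad y_2(0)=o(1)\eta_2(0),\quad
 \eta_2(L)=o(1)y_2(L),\quad y_1(L)=o(1)\eta_1(L).
$$
Impose the first three of them and $y_1(0)=1$.
Apply variation of constants to $y$ and $\eta_1$ starting from $0$, and to $\eta_2$ starting from $L$.
The kernels for $\eta$ are $e^{-N|\xi-s|}$. We obtain equations in $C[0,L]$,
$$
 y=y^0+K_1\eta,\qquad \eta=K_2(y,\eta),\qquad \|K_1\|=O(1),\quad \|K_2\|=o(1),
$$
with linear operators $K_1,K_2$ analytic in $\zeta$.
They have a unique solution. It is analytic in $\zeta$, and $y=y^0+o(1)$, $\eta=o(1)$.
The fourth condition becomes an analytic equation $\Delta(\zeta)+o(1)=0$.
By Hurwitz's theorem it has a root $\zeta_0+o(1)$.
\qed

\subsection{Completion of the proof}

Fix $\vartheta\in(\pi/4,\pi/2)$ with $2\vartheta<\pi/2+\eps$, and let $L=3$.
Let $\theta'$ consist of two narrow bumps of constant sign at $\xi=1$ and $\xi=2$,
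with integrals $\vartheta$ and $\pm\vartheta$.
For the upper sign $\theta$ is monotone and we can take $|\theta|<\pi/2$.
For the lower sign we can take $-\pi/2<\theta<0$.
As the width of the bumps tends to zero, $\Delta$ converges locally uniformly to
$$
 e^{2\zeta}\big(e^{\zeta}\cos^2\vartheta\mp e^{-\zeta}\sin^2\vartheta\big).
$$
This function has infinitely many zeros on the line $\re\zeta=\log\tan\vartheta>0$.
Fix the width so small that $\Delta$ has $m$ pairs of nonreal zeros with $\re\zeta>0$.
Then take $N$ large. Lemma \ref{lem:flux} and Proposition \ref{prop:ZS} give the required shock,
and the upper sign gives (a).

Consider the lower sign. The shock is transversal because $u^+$ is a sink.
Condition (\ref{LM}) holds because the components of $u^+-u^-$ are positive,
while those of $r_1^-$ have opposite signs.

To exclude eigenvalues $\lambda>0$ we use total positivity of tridiagonal systems, cf.\ \cite{Sch}.
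In the variables $(z_1,v_1,v_2,z_2)$ the matrix of (\ref{system}) is tridiagonal,
with positive entries next to the diagonal.
So the induced system on bivectors has an irreducible matrix with nonnegative off-diagonal entries.
Near $\pm\infty$ the coefficients are constant, and the leading eigenvector of the induced system
represents the unstable plane.
By the Perron--Frobenius theorem, the plane of solutions decaying at $-\infty$ is represented
near $-\infty$ by a bivector with positive coordinates. They stay positive for all $\xi$.
The leading left eigenvector at $+\infty$ is also positive.
Hence near $+\infty$ this plane projects isomorphically onto the unstable plane along the stable one.
So it contains no nonzero decaying solution. This proves (b).
\qed

\section{Appendix}
\label{sec:App}

\subsection{Proof of Proposition \ref{prop:split}}
\label{sec:split}

Passing to complex conjugates, we may assume $\im\lambda\ge0$.
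Fix $j$, drop the index, and write (\ref{yw}) as
$$
 y'=w+g,\qquad w'=\alpha w+\lambda y,
$$
where $\alpha$ is real and $g$ stands for $-(\Omega y)_j$.
For real $X$ put $X_\pm=\max(\pm X,0)$. At points where $w\ne0$ write
$$
 w=|w|e^{i\phi},\qquad y=(X-iY)e^{i\phi},\qquad X,Y\in\mR,
$$
and define
$$
 a=(X_+-iY_+)e^{i\phi},\qquad b=-(X_--iY_-)e^{i\phi}.
$$
This is the orthogonal decomposition of $y$ with respect to a quadrant and its opposite,
a special case of Moreau's decomposition \cite{Mor}. At points where $w=0$ put $a=y$, $b=0$.
Then $y=a+b$ and $\re(\bar ab)=0$. Since $|a|,|b|\le|y|$, condition (\ref{split1}) holds.

On an interval where $w\ne0$ the functions $a,b$ are locally Lipschitz.
Since $\alpha$ is real, it does not affect the argument of $w$:
$$
 \phi'=\im\frac{w'}{w}=\frac{X\im\lambda-Y\re\lambda}{|w|}.
$$
From $(X-iY)'=|w|+ge^{-i\phi}-i\phi'(X-iY)$ we get
\begin{align*}
 \tfrac12(|a|^2)'&=\re(\bar ag)+X_+|w|+\kappa,\\
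 \tfrac12(|b|^2)'&=\re(\bar bg)-X_-|w|-\kappa,\qquad \kappa=\phi'\,(X_+Y_--X_-Y_+).
\end{align*}
If $X>0>Y$, then $\phi'\ge0$. If $X<0<Y$, then $\phi'\le0$. In all other cases $\kappa=0$.
So $\kappa\ge0$, and (\ref{split2}) holds on this interval.

Suppose $w(\xi_0)=0$ and $y(\xi_0)\ne0$. Then $w'(\xi_0)=\lambda y(\xi_0)\ne0$, so the zero is isolated, and
$$
 X-iY=\frac{y\bar w}{|w|}\to\pm|y(\xi_0)|\frac{\bar\lambda}{|\lambda|}
 \qquad\mbox{as }\ \xi\to\xi_0\pm0 .
$$
Since $\re\lambda\ge0$ and $\im\lambda\ge0$, the function $|a|$ jumps from $0$ to $|y(\xi_0)|$,
and $|b|$ jumps from $|y(\xi_0)|$ to $0$. Both jumps have the sign allowed in (\ref{split2}).
Thus (\ref{split2}) holds on every interval where $y\ne0$.

Finally take any $s<t$. The set $[s,t]\cap\{y\ne0\}$ is a union of at most countably many intervals.
Outside it $a=b=0$, and $a,b\to0$ at every endpoint where $y$ vanishes.
Adding the integrated inequalities over these intervals, we obtain (\ref{split2}) on $[s,t]$.
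\qed

\subsection{Proof of Lemma \ref{lem:dir}}
\label{sec:dir}

We show that $u^+$ would lie on the expansive branch of the Hugoniot curve of $u^-$.
The argument follows the classical analysis of this curve \cite{SJ,KK}.
We use the notation of Section \ref{sec:SJ}. For any vector $V$,
\begin{equation}
\label{area}
 [V,\partial f\,V]=(h_2-h_1)(l_1V)(l_2V)\,[r_1,r_2].
\end{equation}

Let $u^-=0$ and suppose $\gamma'\in K$. Then $s_1<0<s_2$, so $[\gamma',\gamma'']<0$.
The tangent turns strictly in the negative direction inside $K$, starting from $r_2^-$.
Hence $[\gamma,\gamma']<0$ on $\mR$. Also $\gamma(\xi)\in K$ and $l_1^-\gamma(\xi)>0$ for $-\infty<\xi\le+\infty$.

Fix such a $\xi$, and put $V=\gamma(\xi)$ and $\varphi(t)=[V,f(tV)]$ for $0\le t\le1$.
The segment lies in $U$ by convexity.
By (\ref{area}), $d\varphi/dt$ has the sign of $l_1(tV)V$. This function is positive at $t=0$.
By (\ref{omega}), its derivative at any zero equals $-c^1_{22}(l_2V)^2/(h_2-h_1)<0$.
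So it has at most one zero.
Moreover $\varphi(0)=0$, while $\varphi(1)<0$ for finite $\xi$ and $\varphi(1)=0$ for $\xi=+\infty$.
Therefore $\varphi$ has exactly one zero $t(\xi)\in(0,1]$. It is simple, and $l_1V<0$ there.
The function $t(\xi)$ is smooth and tends to $1$ as $\xi\to+\infty$.

The curve $\Gamma(\xi)=t(\xi)\gamma(\xi)$ joins $0$ with $u^+$, and
$$
 f(\Gamma)=\sigma\Gamma,\qquad l_1\Gamma<0<l_2\Gamma,\qquad
 [\Gamma,\Gamma']=t^2[\gamma,\gamma']<0 .
$$
Here $l_j$ are taken at $\Gamma$, and $\sigma(\xi)$ is smooth with $\sigma(+\infty)=0$.
Put $\delta=h_2(\Gamma)-\sigma$. Then $\delta(+\infty)=h_2^+<0$.
As $\xi\to-\infty$, the point $\Gamma$ tends to $0$ and its direction tends to $r_2^-$. By Taylor's formula,
$$
 \delta\,l_2\Gamma=l_2\big(\partial f(\Gamma)\Gamma-f(\Gamma)\big)
 =\tfrac12\,l_2\,\partial^2F(\Gamma,\Gamma)+O(|\Gamma|^3).
$$
Since $c^2_{22}>0$, we get $\delta>0$ near $-\infty$.

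So $\delta$ has a first zero, and $\delta'\le0$ there. At this point apply $l_2$ to the identity
$(\partial f-\sigma)\Gamma'=\sigma'\Gamma$. We obtain $\sigma'=0$, and then $\Gamma'=\kappa r_2$.
Since $[\Gamma,\Gamma']=\kappa\,(l_1\Gamma)[r_1,r_2]<0$, we have $\kappa>0$.
Thus $\delta'=\kappa c^2_{22}>0$, a contradiction.
\qed

\end{document}
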